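\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}
\newenvironment{itemizenew}{\begin{itemize}[leftmargin=2pc]}{\end{itemize}}

\newcommand{\Kn}{\mathsf{Kn}}
\newcommand{\PKn}{\mathsf{PKn}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\eqk}{\equiv_{\Kn}}
\newcommand{\iso}{\cong_{\LO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
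\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lim}{\mathcal{S}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\flux}{flux}

\title{Non-completeness of equivalence on disc-piercing wild knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wild knots, Borel reducibility, complete orbit equivalence relation, prime decomposition}
\subjclass[2020]{Primary: 03E15, 57M30, 57K10.}

\begin{document}

\begin{abstract}
We call a knot in $S^3$ disc-piercing if the points at which it pierces a disc are dense in it. All knots of finite length and all knots with a nowhere dense set of wild points are of this kind, and so are the knots with which Kulikov proved that knot equivalence is not classifiable by countable structures. We show that the summable equivalence relation $E_2$ is not Borel reducible to the equivalence of disc-piercing knots. Consequently, the classification of these knots, and in particular that of knots of finite length, lies strictly between isomorphism of countable linear orders and the complete orbit equivalence relation.
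\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \textbf{knot} is a subset of $S^3$ homeomorphic to the circle, with no tameness assumed. Two knots $K$ and $K'$ are \textbf{equivalent} (in symbols $K \eqk K'$) if some homeomorphism of $S^3$ maps $K$ onto $K'$. Thus $\eqk$ is an orbit equivalence relation on the standard Borel space $\Kn$ of knots. Kulikov \cite{Kul17} proved that it is strictly above the isomorphism relation $\iso$ on countable linear orders with respect to Borel reducibility $\leq_B$.

His coding of linear orders by knots led Iannella, Marcone, Motto Ros and Weinstein to convex embeddability \cite{IMMRW23a} and to its piecewise versions \cite{IMMRW23b}. In \cite{IMMRW23a} such quasi-orders provide further lower bounds for the complexity of relations between arcs and knots, and \cite{IMMRW23b} asks whether piecewise convex biembeddability has the largest possible complexity. In this paper we take up the same question for the relation from which this line of research started: is $\eqk$ a \textbf{complete orbit equivalence relation}, that is, does every orbit equivalence relation of a Polish group Borel reduce to it?

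The neighbouring classification problems point in opposite directions. Homeomorphism of compact metrizable spaces is complete \cite{Zie16}, while open $3$-manifolds and wild Cantor sets in $\R^3$ are classifiable by countable structures \cite{IW26}. The second alternative is excluded for knots by Kulikov's theorem. Moreover, as Hevessy and Vejnar remark in \cite[Section 5]{HV26}, there are few tools for showing that a relation strictly above $\iso$ is not complete.

We obtain a negative answer for a large class of knots, defined by a classical local condition. A knot $K$ \textbf{pierces a disc} at $p \in K$ if there is a topological disc which meets $K$ only in its interior point $p$, and whose boundary has linking number $\pm 1$ with $K$. We say that $K$ is \textbf{disc-piercing} if such points are dense in $K$, and we denote by $\PKn$ the set of these knots. It contains every knot of finite length and every knot whose wild points form a nowhere dense subset of it (Proposition~\ref{prop:examples}). A disc-piercing knot may well be wild at all of its points. Recall that the summable equivalence relation $E_2$ on $2^\N$ is given by
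\[
x \mathrel{E_2} y \iff \sum_{x(n) \neq y(n)} \frac{1}{n+1} < \infty .
\]
Our results are the following:
\begin{itemizenew}
\item
There is no Borel, or even Baire measurable, reduction of $E_2$ to $\eqk$ with values in $\PKn$ (Theorem~\ref{thm:main}).
\item
The same holds for $\R^\N/\ell^p$ with $1 \leq p < \infty$, for equivalence of measures, and for homeomorphism of compact metrizable spaces. In particular, equivalence of disc-piercing knots is not a complete orbit equivalence relation (Corollary~\ref{cor:notcomplete}).
\item
Equivalence of disc-piercing knots and equivalence of knots of finite length both lie strictly between $\iso$ and the complete orbit equivalence relation (Corollary~\ref{cor:between}).
\end{itemizenew}
Kulikov's turbulent relation is equality of sequences modulo $c_0$. So knots of finite length can code sequences modulo $c_0$, but not modulo any $\ell^p$. To our knowledge, this is the first non-completeness theorem for a class of knots which is not classifiable by countable structures.

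We do not settle the question for all knots. Bing \cite{Bin56} constructed a knot that pierces no disc, and our method does not apply to knots like his. What follows for $\Kn$ as a whole is that a reduction of $E_2$ to $\eqk$, if there is one, must send comeager many points to knots that pierce no disc along an entire subarc.

The plan of the proof is as follows. Given a reduction $x \mapsto K_x$, a small change of a generic $x$ is matched by a small homeomorphism of $S^3$. We show that arbitrarily many suitably chosen small changes are still matched by one small homeomorphism, which is incompatible with the additive nature of $E_2$. There are two ways in which a long composition of small homeomorphisms can become large. First, it can drift along the knot. We prevent this by studying the monotone maps that arise as limits of the induced homeomorphisms of the circle (Section~\ref{sec:moves}). Second, it can carry part of the complement a long way past the knot. For disc-piercing knots the only parts that matter are exteriors of tame prime knots, and these can be counted and then exchanged with one another (Sections~\ref{sec:frames} and~\ref{sec:technical}).

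Several ingredients come from earlier work. The use of far-out finite changes of a generic point goes back to Dougherty and Hjorth \cite{DH99} and to Hjorth's theorem that $\R^\N/\ell^1$ does not reduce to $\R^\N/c_0$ \cite{Hjo00b}. Compactifying the homeomorphism group of the interval by monotone maps and relations is a known device, see \cite{Usp02}. The counting rests on Schubert's factorization theorem \cite{Sch49}, and prime summands of wild arcs and curves were used as invariants in \cite{FH62,Bot81,Kul17}.

\section{Preliminaries}

Our references for descriptive set theory are \cite{Kec95,Gao09}. We identify $2^\N$ with the power set of $\N$, write $x+s$ for symmetric difference, and set $w(s) = \sum_{n \in s} 1/(n+1)$. The sets $s$ with $w(s)<\infty$ form a Polish group with norm $w$, whose translation action on $2^\N$ induces $E_2$. A \textbf{homomorphism} between equivalence relations is a map sending related points to related points. A homeomorphism of $S^3$ is \textbf{$\varepsilon$-small} if it moves every point by less than $\varepsilon$.

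\begin{fact}[{\cite[Lemma 3.17]{Hjo00a}}]\label{fact:hjorth}
Let the Polish groups $G$ and $H$ act continuously on Polish spaces, let $f$ be a Baire measurable homomorphism between the two orbit equivalence relations, and let $V$ be an open neighbourhood of $1_H$. Then for comeager many $x$ there is an open neighbourhood $U$ of $1_G$ such that $f(gx) \in V f(x)$ for comeager many $g \in U$.
\end{fact}

Locally flat surfaces in a $3$-manifold can be made polyhedral and put in general position \cite{Moi77}. We use this without comment, together with the Schoenflies, loop and sphere theorems \cite{Hem76}. We also need the following results.

\begin{fact}\label{fact:top}
\begin{enumerate-(a)}
\item\label{fact:EK} {\upshape(Edwards--Kirby \cite[Theorem 5.1]{EK71})} If $B$ is a compact subset of an open set $U \subseteq S^3$ and $\varepsilon>0$, then every sufficiently small homeomorphism of $S^3$ agrees on $B$ with an $\varepsilon$-small homeomorphism which is the identity outside $U$.
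\item\label{fact:Bing} {\upshape(Bing \cite{Bin57})} A disc in $S^3$ that meets a closed set only at the point $p$ can be approximated by discs that have the same property and are locally polyhedral away from $p$.
\item\label{fact:SW} {\upshape(Shapiro--Whitehead \cite{SW58})} If two disjoint simple closed curves in the boundary of an orientable $3$-manifold are freely homotopic in it, and are not null-homotopic, then they bound a properly embedded annulus.
\item\label{fact:Schubert} {\upshape(Schubert \cite{Sch49})} Under connected sum, the types of tame oriented knots form the free commutative monoid on the prime types.
\end{enumerate-(a)}
\end{fact}

A \textbf{knot exterior} is the closure $Y$ of the complement of a tame solid torus in $S^3$. Its \textbf{meridians} are the boundaries of the meridian discs of that solid torus. The oriented manifold $Y$, together with an oriented meridian, determines an oriented knot type. A properly embedded annulus bounded by meridians splits $Y$ into two knot exteriors, and the knot of $Y$ is the sum of their knots. If the knot of $Y$ is prime, such an annulus is therefore parallel to $\partial Y$. The letter $\pi$ always denotes a prime oriented knot type.

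\begin{prop}\label{prop:examples}
A knot is disc-piercing if it has finite length, or if its wild points are nowhere dense in it.
\end{prop}

\begin{proof}
The second case is clear, because a knot pierces a disc wherever it is locally flat. Let $K \subseteq \R^3$ have finite length, and let $\alpha$ be a subarc of $K$ with endpoints $a$ and $b$. Choose a linear functional $\lambda$ with $\lambda(a)<\lambda(b)$. Since $\lambda$ has bounded variation along $K$, almost every plane $\{\lambda = r\}$ meets $K$ in a finite set. Fix such an $r$ between $\lambda(a)$ and $\lambda(b)$. Then $\lambda - r$ changes sign at one of the finitely many points of $\alpha$ on this plane, and at that point $K$ pierces a small round disc.
\end{proof}

\section{Frames and walls}\label{sec:frames}

In this section we cut a neighbourhood of a disc-piercing knot into small pieces, using data taken from a countable set.

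\begin{defn}
A \textbf{frame} consists of
\begin{itemizenew}
\item an integer $m \geq 36$ divisible by $12$, and a homeomorphism $\theta \colon \R/m\Z \to S^1$;
\item a compact connected polyhedral $3$-manifold $N \subsetneq S^3$ with connected complement;
\item a continuous map $\rho \colon N \to \R/m\Z$;
\item for each $i \in \Z/m\Z$, an oriented polygonal simple closed curve $c_i \subseteq \partial N$ on which $\rho$ is within $1/10$ of $i$.
\end{itemizenew}
We require that $N$ and the $c_i$ have rational vertices, and that $\theta$ and $\rho$ belong to fixed countable dense sets of such maps, so that there are only countably many frames. The frame is \textbf{$\varepsilon$-fine} if $\rho^{-1}(I)$ has diameter less than $\varepsilon$ for every interval $I$ of length $24$.
\end{defn}

Let $e \colon S^1 \to S^3$ be an embedding with image $K$. When a frame is given, we write $e(t)$ for $e(\theta(t \bmod m))$. We say that $e$ \textbf{lies in} the frame if $K$ is contained in the interior of $N$, the point $\rho(e(t))$ is always within $1/10$ of $t \bmod m$, and each $c_i$ has linking number $1$ with $K$.

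In this case let $\tN$ be the infinite cyclic cover of $N$ determined by $\rho$. It is connected and has two ends. We keep the names $\rho \colon \tN \to \R$, $e \colon \R \to \tN$ and $c_i$ (now for $i \in \Z$) for the lifts, normalized so that $|\rho(e(t))-t|<1/10$ and $|\rho - i|<1/10$ on $c_i$. We set $\tK = e(\R)$.

\begin{defn}
A \textbf{section} is a disc $D \subseteq \tN$ such that $D \cap \partial \tN = \partial D = c_i$ for some $i$, the set $D \cap \tK$ consists of a single point, and $D$ is locally flat except possibly at this point. We call this point the \textbf{puncture} of $D$.

A \textbf{system of walls} is a family of sections $(\Delta_i)_{i \in \Z}$, invariant under the deck transformations, such that $\partial \Delta_i = c_i$ and $\Delta_i$ separates $\tN$ into two sides, with $\rho<i+1/10$ on the closure of one of them and $\rho>i-1/10$ on the closure of the other.
\end{defn}

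As the complement of $N$ is connected, $N$ is irreducible and $\pi_2(N)=0$. So, when there is a system of walls, each section is homotopic relative to its boundary to a wall. Hence it separates $\tN$ into a \textbf{left} and a \textbf{right side}, containing the ends where $\rho$ tends to $-\infty$ and to $+\infty$, respectively.

\begin{lem}\label{lem:frame}
Let $e$ parametrize a disc-piercing knot $K$, and let $\varepsilon>0$. Then $e$ lies in an $\varepsilon$-fine frame in which it has a system of walls.
\end{lem}

\begin{proof}
At first we ignore the countability requirements. Choose $m$ and $\theta$ so that $K$ pierces a disc $B_i$ at each $e(i)$, and each arc $e([i,i+26])$ has diameter less than $\varepsilon/2$. Passing to subdiscs and using Fact~\ref{fact:top}\ref{fact:Bing}, we can assume that the discs $B_i$ are pairwise disjoint, have diameter less than $\varepsilon/8$, and are locally polyhedral away from $K$. Let $B'_i$ be a subdisc around $e(i)$ in the interior of $B_i$, and let $Z = K \cup \bigcup_i B'_i$.

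By Alexander duality, the interior of $B_i$ separates a small neighbourhood of itself into two sides. Since $\partial B_i$ links $K$, the knot passes from one side to the other at $e(i)$. Applying Tietze's theorem on each side separately, we extend $e(t) \mapsto t$ to a continuous map $\rho \colon U \to \R/m\Z$ on a neighbourhood $U$ of $Z$ disjoint from the curves $\partial B_i$, so that $\rho^{-1}(i) = U \cap B_i$ and $\rho - i$ changes sign across $B_i$.

Let $N \subseteq U$ be a thin connected polyhedral manifold neighbourhood of $Z$ which meets each $B_i$ in a single properly embedded disc $\Delta_i$. The complement of $K \cup \bigcup_i B_i$ is connected, again by duality. So we can make $S^3 \setminus N$ connected by drilling tunnels in $N$ that miss $K$ and all the $B_i$. With $c_i = \partial \Delta_i$, the lifts of the discs $\Delta_i$ form a system of walls. If $N$ is thin enough, then $\rho^{-1}([i,i+1])$ is as close as we wish to $B_i \cup e([i,i+1]) \cup B_{i+1}$, so the data are $\varepsilon$-fine.

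All the required inequalities are strict. We can therefore move $\partial N$ and the $c_i$ to rational positions by a small isotopy supported near $\partial N$, carrying the walls along, and then approximate $\theta$ and $\rho$.
\end{proof}

\section{Some lemmas on tame summands}\label{sec:technical}

Throughout this section we fix a frame, a parametrized knot lying in it, a system of walls, and some $j \in 12\Z$. The $j$-th \textbf{cell} is the closed region $R \subseteq \tN$ between $\Delta_{j-6}$ and $\Delta_{j+6}$. The covering map is injective on $R$, so we also regard $R$ as a subset of $S^3$. \emph{All sections considered here are contained in $R$.} A section is \textbf{central} if its boundary is $c_j$ and it misses $\Delta_{j-6} \cup \Delta_{j+6}$. Our goal is Proposition~\ref{prop:criterion}, a numerical condition under which a central section can be moved between $\Delta_{j-5}$ and $\Delta_{j+5}$.

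Let $X = \tN \setminus \tK$. Isotopies are ambient, with compact support in the interior of $X$. The linking number of a loop in $X$ is that of its projection with $K$. If $D$ is a section, the core of the annulus $D \cap X$ has linking number $1$. Hence this annulus is $\pi_1$-injective in $X$, and a simple closed curve on it is essential exactly when its linking number is $\pm 1$. We write $D<D'$ if $D'$ lies on the right of $D$ and the two sections are disjoint, except that they may have the same puncture and the same boundary.

\begin{lem}\label{lem:spheres}
Every locally flat sphere in the interior of $R \cap X$ bounds a ball in $R \cap X$. This ball misses every section that the sphere misses.
\end{lem}

\begin{proof}
One of the two balls that the sphere bounds in $S^3$ is contained in $N$, because $S^3 \setminus N$ is connected. It cannot contain $K$, on which $\rho$ has degree one, so it misses $K$. A section is connected and meets $\tK$, so if it misses the sphere then it misses the lifted ball. This applies in particular to $\Delta_{j \pm 6}$.
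\end{proof}

\begin{defn}
Consider the knot exteriors $Y$ in the interior of $R \cap X$, equipped with an oriented meridian, such that the meridian is freely homotopic to $c_j$ in $X$ and the knot type is the prime $\pi$. An isotopy class of such pairs is a \textbf{summand of type $\pi$} of the cell.
\end{defn}

The boundary of such a $Y$ is incompressible in $S^3 \setminus K$. Indeed, it does not compress in $Y$, and the only slope that compresses on the other side in $S^3$ is the meridian, which links $K$. So the non-cyclic group $\pi_1(Y)$ injects into $\pi_1(X)$.

\begin{lem}\label{lem:sides}
Given sections $D_1<\dots<D_k$, every summand has a representative disjoint from all of them. For any section $D$, all the representatives of a summand that miss $D$ lie on the same side of $D$.
\end{lem}

\begin{proof}
Put a representative $Y$ in general position with respect to the sections. A circle of $\partial Y \cap D_i$ is inessential in $\partial Y$ if and only if it is inessential in $D_i \cap X$, since both surfaces are $\pi_1$-injective. Such circles are removed, innermost first, by Lemma~\ref{lem:spheres}. The remaining circles on $D_i$ are nested around the puncture. The innermost one bounds a disc outside $Y$, so they are all meridians of $Y$. Hence the components of $Y \cap D_i$ are annuli bounded by meridians, and by primality they are parallel to $\partial Y$. We remove them by pushing $\partial Y$ across them, outermost first.

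For the second statement, $D$ splits $\pi_1(X)$ as an amalgamated product over a cyclic group, and a non-cyclic subgroup cannot be conjugate into both factors.
\end{proof}

Thus each summand is either \textbf{on the left} or \textbf{on the right} of each section. For $D<D'$, let $\nu_\pi(D,D') \in \N \cup \{\infty\}$ be the number of summands of type $\pi$ between $D$ and $D'$. Clearly $\nu_\pi(D,D'') = \nu_\pi(D,D')+\nu_\pi(D',D'')$ when $D<D'<D''$. For arbitrary sections $D$ and $D'$, which may cross, we set
\begin{align*}
[D:D']_\pi = {} & \#\{\text{summands of type $\pi$ on the left of $D$ and on the right of $D'$}\} \\
& - \#\{\text{summands of type $\pi$ on the right of $D$ and on the left of $D'$}\},
\end{align*}
provided that both sets are finite. Then $[D:D'']_\pi = [D:D']_\pi+[D':D'']_\pi$ whenever the right-hand side is defined.

Two central sections are \textbf{companions} if they coincide near their punctures and near their boundaries. They then differ in two compact annuli $A \subseteq D$ and $A' \subseteq D'$ with the same boundary. We write $D \lhd D'$ if these annuli can be chosen so that the interior of $A'$ lies on the right of $D$. In this case the torus $A \cup A'$ bounds a compact region $Q(D,D') \subseteq R \cap X$. The inner boundary circle of $A$ bounds a disc outside this region, so $Q(D,D')$ is a knot exterior having this circle as a meridian. We denote its knot type by $k(D,D')$.

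The statements about $<$ also apply to $\lhd$. Indeed, we can push the common parts of $D$ and $D'$ slightly apart, away from the puncture and the boundary, and this only adds product collars to $Q(D,D')$.

\begin{lem}\label{lem:band}
Let $D<V$ be sections with $D$ central, and let $Y$ be a representative of a summand which lies between them. Then there is a section $D'$ on the left of $V$ such that $D \lhd D'$ and $Q(D,D')$ is isotopic to $Y$. The same holds with left and right exchanged.
\end{lem}

\begin{proof}
Take a singular annulus in $X$ from a core of $D \cap X$ to the meridian of $Y$, transverse to $D$, $V$ and $\partial Y$. As these surfaces are $\pi_1$-injective, we can assume that their preimages consist of essential circles only. All these circles have linking number $1$. Stop the annulus at the first circle which is mapped to $\partial Y$. Its class in $H_1(\partial Y)$ is primitive, so we can assume that it is a simple closed curve.

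Any two of the circles on $D$ are homotopic in $D \cap X$, and similarly for $V$. We can therefore replace the parts of the annulus on the left of $D$ and on the right of $V$ with homotopies inside $D \cap X$ and $V \cap X$. Now the annulus lies in the part of $X$ between $D$ and $V$ and outside $Y$. By Fact~\ref{fact:top}\ref{fact:SW} there is an embedded annulus $A$ in this region with the same boundary. Its end on $\partial Y$ bounds a disc outside $Y$, made of $A$ and a subdisc of $D$, so it is a meridian. We obtain $D'$ by pushing $D$ across a regular neighbourhood of $A \cup Y$.
\end{proof}

\begin{lem}\label{lem:factors}
If $D \lhd D'$, then $\nu_\pi(D,D')$ is the multiplicity of $\pi$ in $k(D,D')$.
\end{lem}

\begin{proof}
If $k(D,D')$ is trivial, then $Q(D,D')$ has cyclic fundamental group and contains no summand. Otherwise, the factorization of $k(D,D')$ gives sections $D = D_0 \lhd \dots \lhd D_r = D'$ such that each $k(D_{i-1},D_i)$ is prime. The regions $Q(D_{i-1},D_i)$ represent $r$ summands, which are distinct by Lemma~\ref{lem:sides}.

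Any summand between $D$ and $D'$ has a representative $Y$ between $D_{i-1}$ and $D_i$, for some $i$. Lemma~\ref{lem:band} gives an annulus, bounded by meridians, which splits $Q(D_{i-1},D_i)$ into an isotopic copy of $Y$ and another knot exterior. By primality the latter is trivial, so $Y$ is isotopic to $Q(D_{i-1},D_i)$.
\end{proof}

We call a homeomorphism \textbf{internal} if its support is a compact subset of the interior of $R \cap X$. An internal homeomorphism extends by the identity to $S^3$, and then it fixes a neighbourhood of $K$.

\begin{lem}\label{lem:difference}
Let $D$ and $D'$ be companions. Then $[D:D']_\pi$ is defined for all $\pi$, and it vanishes for all but finitely many $\pi$. If it vanishes for all $\pi$, then some internal homeomorphism maps $D$ onto $D'$.
\end{lem}

\begin{proof}
Let $A$ and $A'$ be the annuli in which the sections differ. By an isotopy in $R$ and Lemma~\ref{lem:spheres}, we can assume that their interiors meet transversally, in circles that are essential in both. A regular neighbourhood $P$ of $A \cup A'$ is then the product of a connected surface and a circle. Each component of $S^3 \setminus P$ is thus bounded by one torus. One of these components contains the connected set $K \cup \Delta_{j+6} \cup \overline{S^3 \setminus N}$. Let $Q$ be the complement of this component, so that $Q$ is contained in the interior of $R \cap X$.

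Outside $Q$ the two sections coincide, and they meet $\partial Q$ in two circles. These circles cut $\partial Q$ into a left and a right annulus. Adding either annulus to $D \setminus Q$ we get two sections $D_-$ and $D_+$ with
\[
D_- \lhd D \lhd D_+ \qquad \text{and} \qquad D_- \lhd D' \lhd D_+ .
\]
By Lemma~\ref{lem:factors}, the number $[D:D']_\pi$ is the multiplicity of $\pi$ in $k(D_-,D)$ minus its multiplicity in $k(D_-,D')$. This proves the first statement.

If all these numbers vanish, then Fact~\ref{fact:top}\ref{fact:Schubert} gives $k(D_-,D) = k(D_-,D')$ and $k(D,D_+) = k(D',D_+)$. Extend the identity of $\partial Q$ by a homeomorphism $D \cap Q \to D' \cap Q$, twisted so that a longitude of $Q(D_-,D)$ goes to a longitude of $Q(D_-,D')$. Longitudes add under connected sum, so the longitudes of the two regions on the right correspond as well. A homeomorphism between the boundaries of two exteriors of the same oriented knot extends to the exteriors if it preserves the oriented meridian and longitude. We thus get a homeomorphism of $Q$ which is the identity on $\partial Q$ and maps $D \cap Q$ onto $D' \cap Q$.
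\end{proof}

\begin{lem}\label{lem:retract}
If the puncture of a central section $D$ lies strictly between $\Delta_{j-2}$ and $\Delta_{j+2}$, then $D$ has a companion which lies strictly between these two walls.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:spheres} we can assume that $D$ meets the two walls transversally, in essential circles only. If $D$ meets $\Delta_{j+2}$, consider the outermost and the innermost circle of $D \cap \Delta_{j+2}$ on $D$. Replace the annulus of $D$ between them with the annulus that they bound in $\Delta_{j+2}$, and push the latter slightly to the left. The result is a companion of $D$ which misses $\Delta_{j+2}$. Now do the same with $\Delta_{j-2}$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $D$ and $D^0$ be companions, with $D^0$ strictly between $\Delta_{j-5}$ and $\Delta_{j+5}$. Consider the condition
\[
-\nu_\pi(\Delta_{j-5},D^0) \leq [D:D^0]_\pi \leq \nu_\pi(D^0,\Delta_{j+5}) \quad \text{for all } \pi. \tag{$\star$}
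\]
\begin{enumerate-(a)}
\item\label{crit-a} If $D$ lies strictly between $\Delta_{j-5}$ and $\Delta_{j+5}$, then $(\star)$ holds.
\item\label{crit-b} If $(\star)$ holds, then some internal homeomorphism moves $D$ strictly between $\Delta_{j-5}$ and $\Delta_{j+5}$.
\end{enumerate-(a)}
\end{prop}

\begin{proof}
\ref{crit-a} Every summand counted in $[D:D^0]_\pi$ lies between the two walls.

\ref{crit-b} Only finitely many of the numbers $[D:D^0]_\pi$ are nonzero. Starting from $D^0$, apply Lemma~\ref{lem:band} repeatedly. When $[D:D^0]_\pi$ is positive, push the section to the right across that many summands of type $\pi$, with $V = \Delta_{j+5}$. When it is negative, push to the left in the same way, with $V = \Delta_{j-5}$. By Lemma~\ref{lem:factors} each step changes the side of exactly one summand, and by $(\star)$ there are enough of them. We end with a companion $D'$ of $D$ strictly between the two walls such that $[D':D^0]_\pi = [D:D^0]_\pi$ for all $\pi$. Now apply Lemma~\ref{lem:difference} to $D$ and $D'$.
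\end{proof}

\section{Moves and their limits}\label{sec:moves}

In this section and in the next one, $x \mapsto K_x$ is a Baire measurable homomorphism from $E_2$ to $\eqk$. We shall often use that countably many sets with the Baire property are relatively clopen in a suitable dense $G_\delta$ subset of $2^\N$, and that the latter can be taken to be closed under finite changes.

By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95}, there is such a dense $G_\delta$ set $C_0$ on which we can choose a parametrization $e_x$ of $K_x$ continuously in $x$. For a given frame, the set $A$ of those $x \in C_0$ such that $e_x$ lies in the frame and has a system of walls is analytic. Shrinking $C_0$ and using the same theorem, we can assume that for every frame $A$ is relatively clopen, and that we have chosen a system of walls $(\Delta_i(x))_{i \in \Z}$ in a Borel way for $x \in A$.

\begin{defn}
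Fix a frame and $y \in A$. A \textbf{move from $y$} is a pair $(s,g)$, where $s \subseteq \N$ is finite, $y+s \in A$, and $g \in \Homeo(S^3)$ is the identity outside $N$ and maps $K_y$ onto $K_{y+s}$.
\end{defn}

Moves are composed and inverted in the obvious way. Since $H_1(\partial N) \to H_1(N)$ is onto, $g$ acts trivially on $H_1(N)$. So it respects the orientations of the knots and, as $\partial N$ is connected, it has a unique lift to $\tN$ which is the identity on $\partial \tN$. We denote this lift by $g$ too. The \textbf{trace} of the move is the increasing homeomorphism $\varphi_g$ of $\R$ defined by $g \circ e_y = e_{y+s} \circ \varphi_g$; it commutes with translation by $m$. The \textbf{size} of the move is
\[
|g| = \max \{ \|\rho \circ g - \rho\|_\infty , \|\varphi_g - \id\|_\infty \}.
\]
Size is subadditive, and it does not change under inversion.

A move maps sections to sections, preserves left and right, and fixes the curves $c_i$. If $|g|<1/10$, and $D<D'$ are sections on which $|\rho - j| < 11/2$, then both they and their images lie in the respective $j$-th cells. Thus $g$ induces a bijection, preserving types and sides, from the summands between $D$ and $D'$ to those between $g(D)$ and $g(D')$.

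\begin{defn}
A \textbf{channel} is a triple $(j,\pm,\pi)$, where $j \in 12\Z$ is taken modulo $m$. Its \textbf{capacity} at $y$ is the number of summands of type $\pi$ of the $j$-th cell that lie between $\Delta_{j \pm 3}(y)$ and $\Delta_{j \pm 5}(y)$. If $(s,g)$ is a move from $y$ with $|g|<1/10$, and the capacity is finite at $y$ and at $y+s$, then the \textbf{flux} of the move through the channel is
\[
\flux_{(j,\pm,\pi)}(g) = [\, g(\Delta_{j \pm 4}(y)) : \Delta_{j \pm 4}(y+s) \,]_\pi .
\]
\end{defn}

Both sections in this formula lie between $\Delta_{j \pm 3}(y+s)$ and $\Delta_{j \pm 5}(y+s)$. So the flux is defined, and its absolute value is at most the capacity at $y+s$. By the cocycle identity for $[\,\cdot : \cdot\,]_\pi$, flux changes sign under inversion, and it is additive under composition as long as all sizes are less than $1/10$.

\begin{defn}
A move $(s,h)$ from $y$ is \textbf{centred} if, for every $j \in 12\Z$, the section $D_j = h^{-1}(\Delta_j(y+s))$ lies strictly between $\Delta_{j-5}(y)$ and $\Delta_{j+5}(y)$. Given a finite set $T$ of prime types, the move is \textbf{$T$-centred} if moreover each $D_j$ has a companion $D^0_j$ strictly between $\Delta_{j-2}(y)$ and $\Delta_{j+2}(y)$ such that $[D_j:D^0_j]_\pi = 0$ for all $\pi \notin T$.
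\end{defn}

Call a property of $y$ \textbf{basic} if it asserts the existence of a move $(s,g)$ from $y$, in a given frame, that satisfies finitely many conditions of the following kinds, with rational parameters:
\begin{itemizenew}
\item $s$ is a given finite set; $s \subseteq [n,\infty)$; $w(s) \geq \kappa$; $|g|<\delta$;
\item $\varphi_g(a)<b$; $\varphi_g(a)>b$; $\varphi_g$ belongs to a given member of a fixed countable base for the uniform topology;
\item the flux through a given channel is defined and has a given value;
\item the move is $T$-centred, for a given $T$.
\end{itemizenew}

\begin{lem}\label{lem:generic}
There is a dense $G_\delta$ set $C \subseteq C_0$, closed under finite changes, such that:
\begin{enumerate-(a)}
\item\label{gen-a} for each frame, each cell and each pair of consecutive walls of that cell, the numbers $\nu_\pi(\Delta_i(x),\Delta_{i+1}(x))$ are locally constant functions of $x \in A \cap C$;
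\item\label{gen-b} every basic property defines a relatively clopen subset of $C$;
\item\label{gen-c} for all $x \in C$ and $\varepsilon>0$ there are $r>0$ and $n \in \N$ such that, whenever $s \subseteq [n,\infty)$ is finite and $w(s)<r$, some $\varepsilon$-small homeomorphism maps $K_x$ onto $K_{x+s}$.
\end{enumerate-(a)}
\end{lem}

\begin{proof}
Summands, isotopies between them and homotopies of their meridians are witnessed by finite polyhedral data. So the numbers $\nu_\pi$ and $[\,\cdot : \cdot\,]_\pi$ are Borel functions of the knot and of the sections involved, and basic properties are analytic. There are only countably many sets to consider, hence we can arrange \ref{gen-a} and \ref{gen-b}.

For positive rationals $\varepsilon$ and $r$, let $P(\varepsilon,r)$ be the set of those $x$ such that, for comeager many $z$ in the ball $\{z \mid w(z)<2r\}$, some $\varepsilon/2$-small homeomorphism maps $K_x$ onto $K_{x+z}$. This set has the Baire property by the Kuratowski--Ulam theorem, so we can make it relatively clopen in $C$. By Fact~\ref{fact:hjorth} we can also assume that $C \subseteq \bigcup_r P(\varepsilon,r)$ for every $\varepsilon$. Now let $x \in C \cap P(\varepsilon,r)$. If $s$ is finite and far enough out, then $x+s \in P(\varepsilon,r)$. If moreover $w(s)<r$, then for a generic $z$ with $w(z)<r$ both $K_x$ and $K_{x+s}$ are mapped onto $K_{x+z}$ by $\varepsilon/2$-small homeomorphisms. This gives \ref{gen-c}.
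\end{proof}

\emph{For the rest of this section we fix a frame and a point $x \in A \cap C$.} A channel is \textbf{finite} if its capacity at $x$ is finite. By Lemma~\ref{lem:generic}\ref{gen-a}, it then has the same capacity at all points of $C$ close enough to $x$.

\begin{defn}
Let $0<\delta \leq 1/10$ be rational. A \textbf{limit move} of size $\delta$ is a pair $(\psi,v)$, where $\psi \colon \R \to \R$ is nondecreasing and $v$ assigns an integer to each finite channel, for which there is a rational $\kappa>0$ (a \textbf{weight} for it) with the following property. Given $n \in \N$, $\eta>0$, finitely many reals and finitely many finite channels, there is a move $(s,g)$ from $x$ such that
\begin{itemizenew}
\item $s \subseteq [n,\infty)$, $w(s) \geq \kappa$ and $|g|<\delta$;
\item $|\varphi_g - \psi|<\eta$ at the given reals;
\item the flux of $g$ agrees with $v$ on the given channels.
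\end{itemizenew}
We denote by $\Lim(\delta)$ the set of limit moves of size $\delta$.
\end{defn}

The map $\psi$ is within $\delta$ of the identity, but it may have jumps and it may be constant on intervals. So it has no inverse in general, and part \ref{lim-c} of the next lemma provides a substitute.

\begin{lem}\label{lem:limits}
\begin{enumerate-(a)}
\item\label{lim-a} Each $\Lim(\delta)$ is nonempty.
\item\label{lim-b} If $(\psi,v) \in \Lim(\delta)$, $(\psi',v') \in \Lim(\delta')$ and $\delta+\delta' \leq 1/10$, then $(\psi' \circ \psi, v+v') \in \Lim(\delta+\delta')$.
\item\label{lim-c} If $(\psi,v) \in \Lim(\delta)$, then there is $(\psi^*,-v) \in \Lim(\delta)$ such that for all $a,b \in \R$
\[
\psi(a)<b \Rightarrow a \leq \psi^*(b) \qquad \text{and} \qquad \psi(a)>b \Rightarrow a \geq \psi^*(b).
\]
\end{enumerate-(a)}
\end{lem}

\begin{proof}
We start with a compactness remark. Let $(s_k,g_k)$ be moves from $x$ with $\min s_k \to \infty$, $w(s_k) \geq \kappa$ and $|g_k|<\delta$. For each finite channel, their fluxes are eventually defined and bounded. By Helly's selection theorem, along some subsequence the traces converge pointwise and each flux is eventually constant. The limit belongs to $\Lim(\delta)$.

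\ref{lim-a} Fix a compact neighbourhood $B$ of $K_x$ in the interior of $N$. If $s$ is far enough out, then $e_{x+s}$ is as close as we wish to $e_x$, and in particular $K_{x+s} \subseteq B$. By Lemma~\ref{lem:generic}\ref{gen-c} and Fact~\ref{fact:top}\ref{fact:EK}, there is thus $r>0$ such that every sufficiently far-out finite $s$ with $w(s)<r$ is the first coordinate of a move of size less than $\delta$. There are arbitrarily far-out finite sets with $r/2 \leq w(s)<r$, so the remark applies.

\ref{lim-b} Let $F \subseteq \R$ be the given finite set. First choose a move $(s',g')$ from $x$ which approximates $(\psi',v')$ on $\psi(F)$ and on the given channels. By Lemma~\ref{lem:generic}\ref{gen-b}, from every $y \in C$ close to $x$ there is a move $(s',g'')$ of size less than $\delta'$, with the same fluxes on these channels and with trace uniformly close to $\varphi_{g'}$. Then choose a move $(s,g)$ from $x$ approximating $(\psi,v)$, such that $\min s>\max s'$ and $y = x+s$ is close to $x$. Since $\varphi_{g'}$ is continuous, we can take $\varphi_g$ so close to $\psi$ on $F$ that $\varphi_{g'} \circ \varphi_g$ is close to $\psi' \circ \psi$ on $F$. The move $(s \cup s', g'' \circ g)$ is as required.

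\ref{lim-c} Let $\kappa$ be a weight for $(\psi,v)$. Choose moves $(s_k,g_k)$ as in the remark, whose traces converge to $\psi$ on $\Q$ and whose fluxes converge to $v$. Fix $n$, finitely many finite channels, and finitely many pairs $(a,b)$ of rationals with $\psi(a) \neq b$. Consider the basic property of $y$ which asserts that there is a move $(s,g)$ from $y$ such that
\begin{itemizenew}
\item $s \subseteq [n,\infty)$, $w(s) \geq \kappa$ and $|g|<\delta$;
\item the flux of $g$ agrees with $-v$ on the given channels;
\item for each given pair, $a<\varphi_g(b)$ if $\psi(a)<b$, and $a>\varphi_g(b)$ if $\psi(a)>b$.
\end{itemizenew}
For large $k$, the inverse move $(s_k,g_k^{-1})$ shows that $x+s_k$ has this property. As $x+s_k \to x$, the point $x$ has it too, by Lemma~\ref{lem:generic}\ref{gen-b}. Letting the finite data grow and using the remark, we get $(\psi^*,-v) \in \Lim(\delta)$ satisfying the two implications for rational $a$ and $b$. They extend to all reals by monotonicity.
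\end{proof}

The limit move $\psi^* \circ \psi$ has zero flux, but its iterates can still drift. For example, $\psi$ can be a step function, and $\psi^* \circ \psi$ can send each step into the next one. We now show how to remove such a drift in finitely many places at once. Say that a nondecreasing map is \textbf{stopped from above} in an open interval $I$ if, for some $a \in I$, it maps one of the half-lines $(-\infty,a)$ and $(-\infty,a]$ into itself. Being \textbf{stopped from below} is defined symmetrically.

\begin{prop}\label{prop:nodrift}
Given finitely many nonempty open intervals, there is $(\chi,0) \in \Lim(1/10)$ such that $\chi$ is stopped both from above and from below in each of them.
\end{prop}

\begin{proof}
Choose $(\psi_k,v_k) \in \Lim(\delta_k)$ with $\delta_k<1/100$ and $\delta_k \to 0$, and set $\tau_k = \psi_k^* \circ \psi_k$. By Lemma~\ref{lem:limits} we have $(\tau_k,0) \in \Lim(2\delta_k)$. Passing to a subsequence, we can assume that for each of the given intervals $I$ the range of $\psi_0^*$ meets $I$, and that the truth values of the statements
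\[
\text{``$\tau_k \geq \id$ on $I$''} \qquad \text{and} \qquad \text{``$\tau_k$ is stopped from above in $I$''},
\]
and of their mirror images, do not depend on $k$. Let
\[
\sigma_k = \tau_k \circ \tau_k \qquad \text{and} \qquad \chi_k = \sigma_k^* \circ \tau_0 .
\]
Then $(\chi_k,0) \in \Lim(1/10)$, and $\sigma_k^*$ is within $4\delta_k$ of the identity. By symmetry, it suffices to fix one of the intervals $I$ and show that $\chi_k$ is stopped from above in $I$ for all large $k$. There are three cases.

\emph{Case 1: $\tau_0(a)<a$ for some $a \in I$.} Then $\chi_k(a) \leq a$ for large $k$, so $\chi_k$ maps $(-\infty,a]$ into itself.

\emph{Case 2: $\tau_k \geq \id$ on $I$ for all $k$, and $\tau_0$ is stopped from above in $I$.} Let $H$ be a half-line witnessing this, with endpoint $a \in I$, and let $J$ be an open interval around $a$ whose closure is a compact subset of $I$. For large $k$ we have $\sigma_k \geq \id$ on $J$. If $b<b'$ are in $J$, then $\sigma_k(b')>b$, and so $\sigma_k^*(b) \leq b'$. Thus $\sigma_k^* \leq \id$ on $J$. Since $\sigma_k^*$ moves the remaining points of $H$ by at most $4\delta_k$, for large $k$ it maps $H$ into itself. Then so does $\chi_k$.

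\emph{Case 3: no $\tau_k$ is stopped from above in $I$.} Pick $b$ such that $p = \psi_0^*(b)$ belongs to $I$. If $a<p$ then $\psi_0(a) \leq b$ by Lemma~\ref{lem:limits}\ref{lim-c}, and hence $\tau_0(a) \leq p$. As $\tau_k$ does not map $(-\infty,p)$ into itself, there is $a<p$ with $\tau_k(a) \geq p$. Here $a \geq p-2\delta_k$, so $a \in I$ for large $k$. As $\tau_k$ does not map $(-\infty,p]$ into itself either, we have $\tau_k(p)>p$. Therefore $\sigma_k(a)>p \geq \tau_0(a)$, and Lemma~\ref{lem:limits}\ref{lim-c} gives $\chi_k(a) = \sigma_k^*(\tau_0(a)) \leq a$.
\end{proof}

\section{Borel complexity of equivalence on disc-piercing knots}

We can now show that some large changes of $x$ are matched by small homeomorphisms. Let $C$ be as in Lemma~\ref{lem:generic}.

\begin{prop}\label{prop:large}
Let $x \in C$ be such that $K_x \in \PKn$. For all $\varepsilon>0$ and $n \in \N$ there are a finite set $s \subseteq [n,\infty)$ with $w(s) \geq 1$ and an $\varepsilon$-small homeomorphism mapping $K_x$ onto $K_{x+s}$.
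\end{prop}

\begin{proof}
By Lemma~\ref{lem:frame}, fix an $\varepsilon$-fine frame in which $e_x$ has a system of walls. If $(s,h)$ is a centred move from $x$, then $h$ is $\varepsilon$-small. Indeed, let $p \in \tN$, and let $j \in 12\Z$ be such that $h(p)$ lies in the closed region between $\Delta_j(x+s)$ and $\Delta_{j+12}(x+s)$. Then $p$ lies between $\Delta_{j-5}(x)$ and $\Delta_{j+17}(x)$, so both $\rho(p)$ and $\rho(h(p))$ belong to $(j-6,j+18)$. It is thus enough to find a centred move with $s \subseteq [n,\infty)$ and $w(s) \geq 1$.

Apply Proposition~\ref{prop:nodrift} to the intervals $(j-1,j-1/2)$ and $(j+1/2,j+1)$, for $j \in 12\Z$ modulo $m$. We get a limit move $(\chi,0)$ whose iterates satisfy
\begin{equation}\label{eq:orbits}
\chi^r(j-1)<j-1/2 \quad \text{and} \quad \chi^r(j+1)>j+1/2 \qquad \text{for all } r \in \N \text{ and } j \in 12\Z .
\end{equation}
Let $\kappa$ be a weight for it, and fix an integer $q \geq 1/\kappa$. The case $l = q$ of the next claim concludes the proof.

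\begin{claim}
For every $l \leq q$ there is a centred move $(s,h)$ from $x$ such that $s \subseteq [n,\infty)$, $w(s) \geq l\kappa$, and
\begin{equation}\label{eq:invariant}
\varphi_h(\chi^r(j-1))<j-1/5 \quad \text{and} \quad \varphi_h(\chi^r(j+1))>j+1/5
\end{equation}
for all $r \leq q-l$ and $j \in 12\Z$.
\end{claim}

\begin{proof}[Proof of the claim]
For $l=0$ take $(\emptyset,\id)$ and use \eqref{eq:orbits}. Suppose that $(s,h)$ works for some $l<q$. The puncture of $\Delta_j(x+s)$ is $e_{x+s}(t)$ for some $t$ with $|t-j|<1/5$. By \eqref{eq:invariant} with $r=0$, the puncture of $h^{-1}(\Delta_j(x+s))$ then belongs to $e_x((j-1,j+1))$. So, by Lemmas~\ref{lem:retract} and~\ref{lem:difference}, the move $(s,h)$ is $T$-centred for some finite set $T$.

Modulo $m$, condition \eqref{eq:invariant} consists of finitely many strict inequalities. Choose $\eta>0$ and a basic open neighbourhood $\mathcal{U}$ of $\varphi_h$ such that they remain true when $\varphi_h$ is replaced with any element of $\mathcal{U}$ and its arguments are changed by less than $\eta$. By Lemma~\ref{lem:generic}, every $y \in C$ close enough to $x$ has the following two properties:
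\begin{itemizenew}
\item there is a $T$-centred move $(s,h')$ from $y$ with $\varphi_{h'} \in \mathcal{U}$;
\item in every cell, for every $\pi \in T$, the number of summands of type $\pi$ between any two consecutive walls is the same for $y$ as for $x$.
\end{itemizenew}
Choose a move $(b,g)$ from $x$ which approximates $(\chi,0)$ in the following sense. The set $b \subseteq [n,\infty)$ is disjoint from $s$, and it is so far out that $y = x+b$ has the two properties above. Moreover $w(b) \geq \kappa$ and $|g|<1/10$, the trace $\varphi_g$ is within $\eta$ of $\chi$ at the points $\chi^r(j \pm 1)$ for $r \leq q$, and the flux of $g$ vanishes on every finite channel whose type is in $T$. Let $(s,h')$ be as above for this $y$. Then $(b \cup s, h' \circ g)$ is a move from $x$ with $w(b \cup s) \geq (l+1)\kappa$, and its trace satisfies \eqref{eq:invariant} for $r \leq q-l-1$. It remains to make it centred.

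Fix $j \in 12\Z$. Let $D = h'^{-1}(\Delta_j(y+s))$, and let $D^0$ be a companion of $D$ witnessing that $(s,h')$ is $T$-centred. Since $|g|<1/10$, the section $g^{-1}(D)$ is central in the $j$-th cell of $x$, and its companion $g^{-1}(D^0)$ lies strictly between $\Delta_{j-3}(x)$ and $\Delta_{j+3}(x)$. Applying $g^{-1}$ to the summands between $\Delta_{j-5}(y)$ and $\Delta_{j+5}(y)$, we see that $[g^{-1}(D):g^{-1}(D^0)]_\pi = [D:D^0]_\pi$. We now check $(\star)$ for $g^{-1}(D)$ and $g^{-1}(D^0)$. By symmetry, it suffices to prove that for all $\pi$
\begin{equation}\label{eq:supply}
[D:D^0]_\pi \leq \nu_\pi(g^{-1}(D^0),\Delta_{j+5}(x)).
\end{equation}
If $\pi \notin T$, the left-hand side is $0$. If the channel $(j,+,\pi)$ is not finite, the right-hand side is infinite. In the remaining case the flux of $g$ through this channel is zero, so
\[
\nu_\pi(g^{-1}(D^0),\Delta_{j+4}(x)) = \nu_\pi(D^0,g(\Delta_{j+4}(x))) = \nu_\pi(D^0,\Delta_{j+4}(y)).
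\]
Since $\pi \in T$, we also have $\nu_\pi(\Delta_{j+4}(x),\Delta_{j+5}(x)) = \nu_\pi(\Delta_{j+4}(y),\Delta_{j+5}(y))$. Adding the two equalities, we find that the right-hand side of \eqref{eq:supply} equals $\nu_\pi(D^0,\Delta_{j+5}(y))$. As $(s,h')$ is centred, \eqref{eq:supply} now follows from Proposition~\ref{prop:criterion}\ref{crit-a}.

By Proposition~\ref{prop:criterion}\ref{crit-b}, some internal homeomorphism $\beta_j$ of the $j$-th cell of $x$ moves $g^{-1}(D)$ strictly between $\Delta_{j-5}(x)$ and $\Delta_{j+5}(x)$. The cells for the different $j$ modulo $m$ have disjoint interiors in $S^3$. Hence the $\beta_j$ combine into a homeomorphism $\beta$ of $S^3$ which is the identity near $K_x$ and outside $N$. The move $(b \cup s, h' \circ g \circ \beta^{-1})$ is centred, and it has the same trace as $h' \circ g$.
\end{proof}
\end{proof}

\begin{thm}\label{thm:main}
Let $x \mapsto K_x$ be a Baire measurable homomorphism from $E_2$ to $\eqk$ such that $K_x \in \PKn$ for a nonmeager set of $x$. Then there are $x,y \in 2^\N$ which are not $E_2$-equivalent but satisfy $K_x \eqk K_y$. In particular, $E_2$ has no Baire measurable reduction to $\eqk$ with values in $\PKn$.
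\end{thm}

\begin{proof}
Write $C = \bigcap_k O_k$ with each $O_k$ open, and fix a complete compatible metric $d$ on $\Homeo(S^3)$. Pick $x_0 \in C$ with $K_{x_0} \in \PKn$, and let $h_0 = \id$. We recursively choose finite modifications $x_k$ of $x_0$, and homeomorphisms $h_k$ such that $h_k(K_{x_0}) = K_{x_k}$. In particular, $x_k \in C$ and $K_{x_k} \in \PKn$.

Given $x_k$ and $h_k$, let $n_k$ be larger than all the previous $n_i$ and all the coordinates changed so far, and such that every point agreeing with $x_k$ below $n_k$ belongs to $O_k$. By Proposition~\ref{prop:large}, there are a finite $s_k \subseteq [n_k,\infty)$ with $w(s_k) \geq 1$ and a homeomorphism $g_k$ mapping $K_{x_k}$ onto $K_{x_k+s_k}$, which we can take so small that $d(g_k \circ h_k,h_k)<2^{-k}$. Set $x_{k+1} = x_k+s_k$ and $h_{k+1} = g_k \circ h_k$.

The points $x_k$ converge to $y = x_0+\bigcup_k s_k$. This point belongs to $C$, and it is not $E_2$-equivalent to $x_0$. The maps $h_k$ converge to a homeomorphism $h$. Since $x \mapsto e_x$ is continuous on $C$, we conclude that $h(K_{x_0}) = \lim_k K_{x_k} = K_y$.
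\end{proof}

\begin{remark}
The homeomorphism $h$ just constructed preserves the orientation of $S^3$. So Theorem~\ref{thm:main} and its corollaries also hold if equivalence of knots is defined by orientation-preserving homeomorphisms.
\end{remark}

\begin{cor}\label{cor:notcomplete}
None of the following relations has a Borel reduction to $\eqk$ with values in $\PKn$:
\begin{enumerate-(a)}
\item\label{nc-a} $\R^\N/\ell^p$, for $1 \leq p<\infty$;
\item\label{nc-b} mutual absolute continuity of Borel probability measures on $2^\N$;
\item\label{nc-c} any complete orbit equivalence relation, for instance homeomorphism of compact metrizable spaces.
\end{enumerate-(a)}
\end{cor}

\begin{proof}
It suffices to Borel reduce $E_2$ to each of them. For \ref{nc-a}, send $x$ to the sequence $(x(n)(n+1)^{-1/p})_{n \in \N}$. For \ref{nc-b}, send $x$ to the product of the Bernoulli measures with parameters $1/2+x(n)/(4\sqrt{n+1})$. By Kakutani's theorem \cite{Kak48}, two such products are equivalent exactly when the differences of their parameters are square-summable. For \ref{nc-c}, recall that $E_2$ is an orbit equivalence relation, and see \cite{Zie16}.
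\end{proof}

\begin{cor}\label{cor:between}
Equivalence of disc-piercing knots and equivalence of knots of finite length both lie strictly between $\iso$ and the complete orbit equivalence relation with respect to Borel reducibility.
\end{cor}

\begin{proof}
Both are restrictions of the orbit equivalence relation $\eqk$, and they are not complete by Proposition~\ref{prop:examples} and Corollary~\ref{cor:notcomplete}.

In \cite[Sections 3 and 4]{Kul17}, Kulikov reduces to $\eqk$ both $\iso$ and the relation of equality modulo null sequences on $(S^1)^\N$. The latter is turbulent, so it does not reduce to $\iso$ \cite[Corollary 3.19]{Hjo00a}. It remains to observe that both reductions can be taken to have values of finite length. The first one inserts copies of a fixed arc, a sum of infinitely many trefoils, into disjoint balls centred on a segment; for these copies we can use rescalings of one arc of finite length. The second one produces limits of smooth knots by composing embeddings of solid tori whose local Lipschitz constants have a finite product, so its values are Lipschitz curves.
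\end{proof}

\section{Open problems}

By Theorem~\ref{thm:main}, the completeness of $\eqk$ now depends on the knots that pierce no disc along some subarc. The hypothesis of piercing is what allowed us to reduce the position of a section to finitely many integers in Section~\ref{sec:technical}. For a general knot, a small surface cutting a neighbourhood of it can meet the knot in a Cantor set and be compressible in its complement, and we have no substitute for Proposition~\ref{prop:criterion}. The proof of Proposition~\ref{prop:nodrift}, on the other hand, uses no three-dimensional topology.

\begin{question}
Is $E_2$ Borel reducible to $\eqk$ on the whole of $\Kn$? Is it reducible to the equivalence of knots which, like Bing's example, are intersections of nested solid tori?
\end{question}

Among the relations induced by the classical separable sequence spaces, our results determine exactly which ones are coded by disc-piercing knots: the one induced by $c_0$ is, and those induced by the spaces $\ell^p$ are not. This suggests a sharper upper bound.

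\begin{question}
Let $\mathcal{I}$ be an analytic P-ideal on $\N$ such that equality modulo $\mathcal{I}$ has a Borel reduction to $\eqk$ with values in $\PKn$. Is equality modulo $\mathcal{I}$ Borel reducible to $\R^\N/c_0$?
\end{question}

\end{document}
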